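# Exact mutual information in conformal quantum mechanics and for free bosons across spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the vacuum mutual information between a diamond time domain of conformal quantum mechanics and the complement of a larger one, for every conformal weight and every separation. It is an integral of the logarithm of an explicit Fredholm determinant, which we show to be a Painlevé VI tau function. For integer weight $N$ the determinant reduces to a Toeplitz determinant of hypergeometric functions of size $2N-1$. From it we obtain the entanglement entropy of the time domain, including its double logarithm and its constant term. Summing over weights gives the exact mutual information, and its Rényi versions of integer index, of two spheres for the free massless scalar in every dimension $d\ge3$. In even dimensions each term of the sum is an integral of known special functions.

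## 1. Introduction

The entanglement entropy of a region in quantum field theory is ultraviolet divergent. The mutual information of two separated regions is finite. At large separation it encodes the operator content of the theory, and at small separation it provides a geometric regulator of the entropy [1]. It is, however, known exactly in very few models.

Conformal quantum mechanics [2], viewed as a one-dimensional conformal field theory [3], is a natural place to look for more. Arzano, D'Alise and Frattulillo [4] wrote its state $|t=0\rangle$, at weight $\Delta=1$, as a thermofield double of two auxiliary oscillators. They found the entropy $\log(\alpha/\epsilon)+\text{const}$, with $\alpha$ the size of the diamond and $\epsilon$ a cutoff. They proposed to read it as the entropy of a segment of a worldline, and asked whether such entropies could be used for calculations in higher dimensions.

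Several related results exist. The two-interval mutual information of the chiral current, which is the case $\Delta=1$, was found in [5]. It gives the difference between two scalars and a Maxwell field in $d=4$ [6]. The single-interval entropy of each radial mode of the scalar was computed with a cutoff in [7]. Abate and Martinek [8] obtained the exact mutual information of spheres for free fermions, using the Painlevé VI twist correlators of [9]. For bosons, Casini and Saba [10] recently pointed out that the corresponding solution is not known. What is available are long-distance expansions [11–13] and the Painlevé V solution for a massive scalar in flat two-dimensional space [14].

Here we solve the bosonic problem, using conformal quantum mechanics as [4] suggested. We replace the auxiliary oscillators by the algebras of observables of the time domains themselves, and the cutoff by a gap between the domains. The calculation needs no continuation in the number of replicas. The main results are the formula (16), valid for every weight, its closed form (22) at integer weight, the entropy (23), and the mutual information of spheres (25).

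In Section 2 we define the algebras and relate them to causal diamonds in Minkowski space-time. In Section 3 we evaluate the correlations between the two domains, and in Section 4 we derive the mutual information. Section 5 treats integer weights and the entanglement entropy. In Section 6 we sum over weights, and we conclude in Section 7. Two longer calculations are in the appendices.

## 2. Time domains in conformal quantum mechanics and causal diamonds in Minkowski space-time

Fix a weight $\Delta>0$, called $r_0$ in [2, 4]. In the energy representation the Hilbert space is $L^2(\mathbb R_+,dE)$, and the states labelled by time are

$$
\langle E|t\rangle=\frac{E^{\Delta-1/2}e^{iEt}}{\sqrt{\Gamma(2\Delta)}},\qquad \langle t|t'\rangle=\big(i(t-t')+0\big)^{-2\Delta}. \tag{1}
$$

For an interval $J$, let $K(J)$ be the closed *real* span of the vectors $|f\rangle=\int f(t)|t\rangle\,dt$ with real $f\in C_c^\infty(J)$. Its complex span is dense, because $\langle t|\chi\rangle$ is the boundary value of an analytic function for any vector $\chi$. If $g$ is an increasing Möbius map with no pole in $J$, then $|t\rangle\mapsto g'(t)^\Delta|g(t)\rangle$, $t\in J$, preserves (1). It therefore defines a unitary operator taking $K(J_1)$ to $K(gJ_1)$ for all $J_1\subset J$.

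The Gaussian field with two-point function (1) is $\phi(\chi)=a(\chi)+a^\dagger(\chi)$ on Fock space. The algebra of $J$ is generated by $e^{i\phi(\chi)}$ with $\chi\in K(J)$. By Araki's duality [15], its commutant is generated in the same way by

$$K(J)'=\{\chi:\ \mathrm{Im}\langle\chi|\chi'\rangle=0\ \text{ for all }\chi'\in K(J)\}.$$

We study the vacuum mutual information $I_\Delta$ between

$$
K_A=K(-\alpha,\alpha)\qquad\text{and}\qquad K_B=K(-\beta,\beta)',\qquad \beta>\alpha . \tag{2}
$$

To describe the commutant we diagonalize dilations, the generator of Milne time, with the unitary Mellin transform $\chi\mapsto(2\pi)^{-1/2}\int E^{-1/2+i\omega}\chi(E)\,dE$. For $f$ supported in $\mathbb R_\pm$ it sends $|f\rangle$ to

$$
\frac{\Gamma(\Delta+i\omega)}{\sqrt{2\pi\Gamma(2\Delta)}}\,e^{\pm i\pi\Delta/2}\,e^{\mp\pi\omega/2}\,\hat f(\omega),\qquad \hat f(\omega)=\int f(t)\,|t|^{-\Delta-i\omega}dt. \tag{3}
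$$

The functions $\hat f$ are Fourier transforms of arbitrary real test functions of $\log|t|$. Hence $K(\mathbb R_\pm)$ consists of all square-integrable functions $e^{\pm i\pi\Delta/2}e^{\mp\pi\omega/2}F(\omega)$ with $F(-\omega)=\overline{F(\omega)}$. This is the thermofield double structure at temperature $1/2\pi$. Comparing the two-dimensional real subspaces attached to each pair $\pm\omega$ gives

$$
K(\mathbb R_-)'=e^{-i\pi\Delta}K(\mathbb R_+),\qquad K(J)\cap K(J)'=\{0\}, \tag{4}
$$

where the second relation passes from half-lines to intervals by covariance.

The map $g(t)=\frac{2\beta}{\alpha+\beta}\frac{t+\alpha}{t+\beta}$ now brings (2) to the form

$$
K_A=K(0,\eta),\qquad K_B=e^{-i\pi\Delta}K(1,\infty),\qquad \eta=\frac{4\alpha\beta}{(\alpha+\beta)^2}. \tag{5}
$$

Thus $I_\Delta$ depends only on the cross ratio $\eta\in(0,1)$.

These time domains are the partial waves of a causal diamond. The correspondence is known [7, 16], and we give a short derivation. For the massless scalar in $d\ge3$ dimensions, the ball $r<\alpha$ is described by the one-particle wavefunctions $|p|^{-1/2}(\hat f_1+i|p|\hat f_2)$. Here $f_1,f_2$ are real smooth Cauchy data supported in the ball, and the hat denotes the spatial Fourier transform.

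Project on a real spherical harmonic $Y$ of degree $\ell$ and put $E=|p|$. By the Paley–Wiener theorem, $\hat f_j=(-i)^\ell E^\ell\,Y\,F_j(E)$, where $F_j$ ranges over the Fourier transforms of the real even functions in $C_c^\infty(-\alpha,\alpha)$. Up to a fixed phase, the radial wavefunction in $L^2(dE)$ is then

$$
E^{\Delta-1/2}\big(F_1(E)+iEF_2(E)\big),\qquad \Delta=\ell+\frac{d-2}{2}. \tag{6}
$$

The bracket ranges over the Fourier transforms of all real functions in $C_c^\infty(-\alpha,\alpha)$. So each partial wave of the ball is exactly $K(-\alpha,\alpha)$ at this weight. The algebra of the exterior $r>\beta$ is the commutant of that of the ball $r<\beta$ [17], so its partial waves are the spaces $K_B$.

## 3. The CFT$_1$ two-point function between a diamond and its complement

For $|u|<1/2$ define, on real vectors,

$$
Q_u(\chi,\chi')=\left(\tfrac12+u\right)\langle\chi|\chi'\rangle+\left(\tfrac12-u\right)\langle\chi'|\chi\rangle,\qquad u=\tfrac12\tanh\pi s, \tag{7}
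$$

and extend it sesquilinearly to the complexification of $K_A+K_B$. Both terms are positive, so

$$
(1-2|u|)\,Q_0\le Q_u\le(1+2|u|)\,Q_0 . \tag{8}
$$

Let $\mathcal H_A$ and $\mathcal H_B$ be the complexifications of $K_A$ and $K_B$ with scalar product $Q_u$. The cross term of $Q_u$ defines an operator $X_s:\mathcal H_B\to\mathcal H_A$. In this section we compute $D_\Delta(s,\eta)=\det(1-X_sX_s^*)$.

Label both domains by $x\in(0,1)$, setting $|x\rangle_A=\eta^\Delta|\eta x\rangle$ and $|x\rangle_B=e^{-i\pi\Delta}x^{-2\Delta}|1/x\rangle$. From (1),

$$
{}_A\langle x|x'\rangle_A=\langle x|x'\rangle,\qquad {}_B\langle x|x'\rangle_B=\langle x'|x\rangle,
$$

$$
{}_A\langle x|x'\rangle_B=\frac{\eta^\Delta}{(1-\eta xx')^{2\Delta}}=\sum_{n\ge0}\lambda_n\,x^nx'^n,\qquad \lambda_n=\frac{(2\Delta)_n}{n!}\,\eta^{n+\Delta}. \tag{9}
$$

The cross term is real, hence independent of $u$, and involves only the moments $\int_0^1x^nf(x)\,dx$. The space $\mathcal H_B$ is $\mathcal H_A$ with $s$ replaced by $-s$.

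Map $(0,1)$ to $\mathbb R_+$ by $y=x/(1-x)$. The transform in (3) becomes $\hat f(\omega)=\int_0^1 f(x)[x(1-x)]^{-\Delta}y^{-i\omega}dx$, and $\mathcal H_A=L^2(\rho_s\,d\omega)$ with

$$
\rho_s(\omega)=\frac{|\Gamma(\Delta+i\omega)|^2}{2\pi\Gamma(2\Delta)}\,\frac{\cosh\pi(\omega-s)}{\cosh\pi s}.
$$

Fourier inversion in $\log y$ and Euler's beta integral give

$$
\int_0^1x^nf\,dx=\int\frac{d\omega}{2\pi}\,\hat f(\omega)\,\frac{\Gamma(n+\Delta+i\omega)\Gamma(\Delta-i\omega)}{\Gamma(n+2\Delta)} .
$$

The $n$th moment is therefore the scalar product with a vector $v_n\in\mathcal H_A$, and

$$
Q_u(v_m,v_n)=\frac{\Gamma(2\Delta)\cosh\pi s}{\Gamma(m+2\Delta)\Gamma(n+2\Delta)}\int\frac{d\omega}{2\pi}\,\frac{\Gamma(m+\Delta+i\omega)\Gamma(n+\Delta-i\omega)}{\cosh\pi(\omega-s)} .
$$

Write $\pi/\cosh\pi(\omega-s)=\Gamma(\frac12-is+i\omega)\Gamma(\frac12+is-i\omega)$ and use Barnes' first lemma,

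$$
\int\frac{d\omega}{2\pi}\,\Gamma(a+i\omega)\Gamma(b+i\omega)\Gamma(c-i\omega)\Gamma(e-i\omega)=\frac{\Gamma(a+c)\Gamma(a+e)\Gamma(b+c)\Gamma(b+e)}{\Gamma(a+b+c+e)},
$$

valid when $a,b,c,e$ have positive real parts. The Gram matrix turns out to be a Cauchy matrix:

$$
\sqrt{\lambda_m\lambda_n}\;Q_u(v_m,v_n)=a_m\,C_{mn}\,\bar a_n,\qquad C_{mn}=\frac1{m+n+2\Delta}. \tag{10}
$$

Here $a_n$ is a positive multiple of $\Gamma(n+\Delta+\frac12+is)$, with square

$$
w_n=a_n^2=\frac{\cosh\pi s}{\pi}\;\frac{\Gamma(n+\Delta+\frac12+is)^2}{n!\,\Gamma(n+2\Delta)}\;\eta^{n+\Delta}. \tag{11}
$$

This is the step that makes the problem solvable.

Let $V_A:\ell^2\to\mathcal H_A$ send the $n$th basis vector to $\sqrt{\lambda_n}\,v_n$, and define $V_B$ likewise. Then (9) says $X_s=V_AV_B^*$, while (10) says $V_A^*V_A=aC\bar a$ and $V_B^*V_B=\bar aCa$, with $a$ and $w$ regarded as diagonal matrices. Hence

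$$
D_\Delta(s,\eta)=\det(1-C\,w\,C\,\bar w). \tag{12}
$$

We also need bounds, which show in particular that these determinants exist. Log-convexity of $\Gamma$ gives

$$|\Gamma(n+\Delta+\tfrac12+is)|^2\le\Gamma(n+\Delta+\tfrac12)^2\le n!\,\Gamma(n+2\Delta).$$

So $V_A$ and $V_B$ are Hilbert–Schmidt, and

$$
\|X_s\|_1\le\sum_n\frac{|w_n|}{2n+2\Delta}\le b_\Delta\cosh\pi s,\qquad b_\Delta=\frac{\eta^\Delta}{2\pi\Delta(1-\eta)} . \tag{13}
$$

If the compact operator $X_0$ had norm one, $K_A\cap K_B$ would contain a nonzero vector. This is excluded by (4), since $K_B\subset K_A'$.

Next, $1-\|X_s\|$ is the infimum of $Q_u(\chi+\chi',\chi+\chi')/[Q_u(\chi,\chi)+Q_u(\chi',\chi')]$ over $\chi\in\mathcal H_A$, $\chi'\in\mathcal H_B$. By (8) it is at least $e^{-2\pi|s|}(1-\|X_0\|)$. Applying $-\log(1-x)\le x\,[1-\log(1-x)]$ to the eigenvalues of $X_sX_s^*$, we find for $s\ge0$

$$
0\le-\log D_\Delta\le b_\Delta\cosh\pi s\,\big[1+2\pi s-\log(1-\|X_0\|)\big]. \tag{14}
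$$

## 4. Mutual information

Take finite-dimensional subspaces $\mathcal E\subset K_A$ and $\mathcal F\subset K_B$ on which the commutator is nondegenerate. Each describes finitely many oscillators in a Gaussian state, so $I(\mathcal E:\mathcal F)=S(\mathcal E)+S(\mathcal F)-S(\mathcal E\oplus\mathcal F)$ is well defined. The mutual information $I_\Delta$ is the supremum of these numbers. By the martingale property of relative entropy [18], it is Araki's relative entropy between the vacuum and the product of its restrictions.

A mode with symplectic eigenvalue $\nu\ge\frac12$ has entropy

$$
(\nu+\tfrac12)\log(\nu+\tfrac12)-(\nu-\tfrac12)\log(\nu-\tfrac12)=1+\int_0^{1/2}\log(\nu^2-u^2)\,du ,
$$

a representation also noted in [19]. In a canonical basis $\det Q_u=\prod_j(\nu_j^2-u^2)$. The constants cancel in the mutual information, leaving

$$
I(\mathcal E:\mathcal F)=-\int_0^{1/2}\!du\,\log\frac{\det Q_u|_{\mathcal E\oplus\mathcal F}}{\det Q_u|_{\mathcal E}\,\det Q_u|_{\mathcal F}}=-\int_0^{1/2}\!du\,\log\det\big(1-X_s^{\mathcal{EF}}X_s^{\mathcal{EF}*}\big), \tag{15}
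$$

where $X_s^{\mathcal{EF}}$ is the compression of $X_s$ to the two subspaces.

Compression cannot increase singular values. The integrand $-\log\det$ is thus bounded by $-\log D_\Delta$ and grows with the subspaces. By (4), every finite-dimensional subspace of $K_A$ or $K_B$ lies in a nondegenerate one, so there are increasing sequences $\mathcal E_j,\mathcal F_j$ with dense unions. By (8) these unions are dense for every $u$, and the compressions converge to $X_s$ in trace norm. Monotone convergence then gives, for all $\Delta>0$ and $0<\eta<1$,

$$
\boxed{\;I_\Delta(\eta)=-\int_0^\infty\frac{\pi\,ds}{2\cosh^2\pi s}\;\log D_\Delta(s,\eta)\;} \tag{16}
$$

The integral is finite by (14). Expanding (12) in minors and using Cauchy's determinant makes it fully explicit:

$$
D_\Delta=\sum_{k\ge0}(-1)^k\sum_{\substack{0\le m_1<\dots<m_k\\0\le n_1<\dots<n_k}}\frac{\prod_{i<j}(m_i-m_j)^2(n_i-n_j)^2}{\prod_{i,j}(m_i+n_j+2\Delta)^2}\;\prod_{i=1}^kw_{m_i}\bar w_{n_i}. \tag{17}
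$$

The series converges absolutely for all $\eta<1$, since the sum of the moduli is $\det(1+C|w|C|w|)$.

The Rényi mutual information of integer index $n\ge2$ follows from the same function. A single mode has $\mathrm{Tr}\rho^n=[(\nu+\frac12)^n-(\nu-\frac12)^n]^{-1}$, and

$$
\big[(\nu+\tfrac12)^n-(\nu-\tfrac12)^n\big]^2=n^2\prod_{k=1}^{n-1}(\nu^2-u_k^2),\qquad u_k=\tfrac i2\cot\tfrac{\pi k}{n}.
$$

We therefore need the ratio of determinants in (15) at imaginary $u$. On the strip $|\mathrm{Re}\,u|<\frac12$ this ratio is analytic and has no zeros. The Hermitian part of $Q_u$ is at least $(1-2|\mathrm{Re}\,u|)Q_0$, so the ratio is bounded by $\exp[\|X_0\|_2^2/(1-2|\mathrm{Re}\,u|)^2]$, independently of the subspaces.

By the theorems of Vitali and Hurwitz it converges on the whole strip to a function without zeros. That function is the continuation of (12), with $\bar w(s)$ read as $w(-s)$. Along any sequence $\mathcal E_j,\mathcal F_j$ as above, the Rényi mutual information thus tends to

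$$
I^{(n)}_\Delta(\eta)=-\frac1{2(n-1)}\sum_{k=1}^{n-1}\log D_\Delta\Big(i\big(\tfrac12-\tfrac kn\big),\eta\Big). \tag{18}
$$

Finally, $D_\Delta$ is a Painlevé VI tau function. Put $\mu=\Delta-\frac12$, $\zeta=\eta(\eta-1)\,\partial_\eta\log D_\Delta$ and $\xi=\eta\zeta'-\zeta$, with primes denoting $\partial_\eta$. We show in Appendix A that

$$
\big[\eta(1-\eta)\zeta''\big]^2=4\zeta'\big[(\zeta'-\xi)(\mu^2+\xi)-s^2\xi\big]. \tag{19}
$$

For $\sigma=\zeta-\frac12(\mu^2+s^2)$ this is the $\sigma$-form of Painlevé VI with parameters $(\mu+is,\mu-is,0,0)$. By (17), the solution behaves at small $\eta$ as

$$
1-D_\Delta\simeq\left(\frac{\cosh\pi s\;|\Gamma(\Delta+\frac12+is)|^2}{\pi\,\Gamma(2\Delta+1)}\right)^2\eta^{2\Delta}. \tag{20}
$$

The coefficient is the constant that specifies the Dirac solution in [8, Eq. (3.23)], at twist $q=is$ and with $\sin\pi q$ replaced by $\cos\pi q$.

## 5. Integer weights and entanglement entropy

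Let $\Delta=N$ be a positive integer, and set $M=2N-1$ and $z=N-\frac12+is$. Consider the positive function on the unit circle

$$
\varphi=\varphi_+\varphi_-,\qquad\varphi_+=(1-\sqrt\eta\,e^{i\theta})^{-z},\qquad\varphi_-=(1-\sqrt\eta\,e^{-i\theta})^{-\bar z}.
$$

Its Fourier coefficients, for $k\ge0$, are

$$
\varphi_k=\overline{\varphi_{-k}}=\eta^{k/2}\,\frac{(z)_k}{k!}\;{}_2F_1(z+k,\bar z;k+1;\eta).
$$

Let $T_M=\det(\varphi_{j-k})_{j,k=1}^M$. We show that $T_M$ equals $D_N$ up to an elementary factor.

The Geronimo–Case–Borodin–Okounkov identity [20] applies whenever $\log\varphi_\pm=\sum_{k\ge1}l_{\pm k}e^{\pm ik\theta}$ are analytic near the circle. It states that

$$
T_M=\exp\Big(\sum_{k\ge1}k\,l_kl_{-k}\Big)\det(1-H_1H_2),
$$

where $(H_1)_{ij}=(\varphi_-/\varphi_+)_{M+1+i+j}$ and $(H_2)_{ij}=(\varphi_+/\varphi_-)_{-M-1-i-j}$ for $i,j\ge0$. In our case the exponential is $(1-\eta)^{-|z|^2}$, and $H_2=\bar H_1$ entry by entry.

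Write $\gamma_k(z)=(z)_k/k!$. Multiplying the two binomial series gives $H_1=P\bar L$, with

$$
P_{il}=\gamma_{M+1+i+l}(-z)\,\eta^{(M+1+i+l)/2},\qquad L_{lj}=\gamma_{l-j}(z)\,\eta^{(l-j)/2}\quad(l\ge j),
$$

and $L_{lj}=0$ for $l<j$. Since $P$ is trace class and $L$ is bounded, $\det(1-H_1H_2)=\det(1-LP\,\overline{LP})$. With $n=M+1+i+j$,

$$
(LP)_{ij}=\eta^{n/2}\sum_{p=0}^i\gamma_p(z)\gamma_{n-p}(-z)=\eta^{n/2}\,\frac{(z+i)(n-i)}{nz}\,\gamma_i(z)\gamma_{n-i}(-z).
$$

The sum telescopes, as one checks by induction on $i$ at fixed $n$. Now use $M-z=\bar z$, $z\Gamma(z)\Gamma(-z)=-\pi/\sin\pi z$ and $\sin\pi z=(-1)^{N-1}\cosh\pi s$. This gives

$$
(LP)_{ij}=(-1)^N\,\frac{\cosh\pi s}{\pi}\cdot\frac{\eta^{(i+N)/2}\,\Gamma(z+1+i)}{i!}\cdot C_{ij}\cdot\frac{\eta^{(j+N)/2}\,\Gamma(\bar z+1+j)}{(j+M)!}.
$$

In $LP\,\overline{LP}$ the inner diagonal factors combine into $\bar w$. After a cyclic permutation the outer ones combine into $w$. Comparing with (12),

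$$
D_N(s,\eta)=(1-\eta)^{(N-\frac12)^2+s^2}\;T_{2N-1}(s,\eta). \tag{21}
$$

The measure in (16) has mass $1/2$ and second moment $1/24$, so

$$
\boxed{\;I_N(\eta)=-\Big(\frac16+\frac{N(N-1)}2\Big)\log(1-\eta)-\int_0^\infty\frac{\pi\,ds}{2\cosh^2\pi s}\,\log\det\big(\varphi_{j-k}\big)_{j,k=1}^{2N-1}\;} \tag{22}
$$

For $N=1$ the determinant is ${}_2F_1(\frac12+is,\frac12-is;1;\eta)$, and (22) is another representation of the mutual information found in [5]. By continuation in $s$, (18) and (21) give the Rényi mutual information as a finite sum of logarithms of such determinants, with no integral.

The entanglement entropy of the diamond, regulated by the gap $\epsilon=\beta-\alpha$, is $S_N=\frac12I_N$ [1]. In Appendix B we take the limit $\epsilon\to0$ of (22) at fixed $N$ and obtain

$$
\boxed{\;S_N=\frac16\log\frac\alpha\epsilon-\frac14\log\log\frac\alpha\epsilon+\frac{c_N}2+o(1)\;} \tag{23}
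$$

$$
c_N=\big(N-\tfrac12\big)(\log2\pi-1)-\frac{\log2}6+\sum_{k=1}^{N-1}\Big[2k\,\psi(k+1)-2k-\log\big(k!\,(k-1)!\big)\Big], \tag{24}
$$

where $\psi$ is the digamma function.

The logarithmic growth found in [4] thus holds for the entropy of the time domain at every integer weight, but with coefficient $1/6$ and with a double logarithm. There is no contradiction. The entropy of [4] belongs to a single vector of the one-particle space, split between two auxiliary oscillators, whereas (23) belongs to the vacuum on the algebra of the domain.

For $N=1$ the two divergent terms were known [5, 6]. The constants can be checked against [7]. Binet's formulas give

$$c_{N+1}-c_N=-2\pi\int_0^\infty \frac{s\,\arctan(s/N)}{\sinh^2\pi s}\,ds,$$

which is twice the difference between the constant terms found there for consecutive radial modes.

## 6. Mutual information of two spheres

Consider the massless scalar in $d\ge3$, with regions $r<\alpha$ and $r>\beta$. By Section 2, the operator $X_s$ is the direct sum of the operators of the partial waves. It is trace class by (13), so the argument of Section 4 applies to it, and its determinant is the product of theirs. Therefore

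$$
\boxed{\;I_{\rm scalar}^{\,d}(\eta)=\sum_{\ell\ge0}g_\ell\;I_{\ell+(d-2)/2}(\eta)\;} \tag{25}
$$

where $g_\ell$ is the number of spherical harmonics of degree $\ell$ on $S^{d-2}$. The same sum with (18) gives the Rényi mutual information.

By conformal invariance, (25) also applies to two disjoint balls on a common time slice. For radii $R_1,R_2$ and distance $L$ between the centres, $\eta=4R_1R_2/[L^2-(R_1-R_2)^2]$.

The sum converges geometrically for every $\eta<1$. Indeed, once $b_\Delta\le\frac12$ we have $\|X_0\|\le\frac12$, and integrating (14) gives

$$
I_\Delta\le4b_\Delta=\frac{2\eta^\Delta}{\pi\Delta(1-\eta)} .
$$

In even $d$ all weights are integers and every term is given by (22). In four dimensions, using the mode decomposition of [6] for the Maxwell field,

$$
I^{\,4}_{\rm scalar}=\sum_{N\ge1}(2N-1)\,I_N,\qquad I^{\,4}_{\rm Maxwell}=2\sum_{N\ge2}(2N-1)\,I_N . \tag{26}
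$$

The Maxwell field across concentric spheres in $d>4$ is also a sum of these $I_\Delta$, with the multiplicities given in [10, Eqs. (4.1)–(4.2)].

We can compare with known long-distance expansions. One may expand in $\eta$ under the integral (16), obtaining an asymptotic series. This is justified because the range $s>\eta^{-1/4}$ is negligible to all orders by (14), while below it (11) gives

$$|w_n|\le\text{const}\cdot(1+s)^{2\Delta}\eta^\Delta\,[(1+4s^2)\eta]^n.$$

Inserting (20) and using Barnes' lemma once more,

$$
I_\Delta\simeq\frac{\Gamma(2\Delta+1)^2}{2\,\Gamma(4\Delta+2)}\,\eta^{2\Delta}.
$$

This is the universal leading term of [11]. In particular $I_2\simeq\eta^4/1260$.

For $N=1$, with $p=\frac14+s^2$, (21) gives

$$
-\log D_1=\frac{p^2}4\,\eta^2+\frac{5p^2-2p^3}{18}\,\eta^3+\frac{52p^2-36p^3+11p^4}{192}\,\eta^4+\dots
$$

The integrals of $p^2,p^3,p^4$ against the measure in (16) are $\frac1{15},\frac4{105},\frac4{105}$. Hence $I_1=\frac{\eta^2}{60}+\frac{\eta^3}{70}+\frac{11\eta^4}{840}+\dots$, and

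$$
I^{\,4}_{\rm scalar}=\frac{\eta^2}{60}+\frac{\eta^3}{70}+\frac{13\,\eta^4}{840}+O(\eta^5),\qquad I^{\,4}_{\rm Maxwell}=\frac{\eta^4}{210}+O(\eta^5).
$$

All three expansions agree with the known ones, collected in [6, Eqs. (4.10)–(4.12)].

## 7. Conclusions

In conformal quantum mechanics, the correlations between a diamond time domain and its complement reduce to a Cauchy matrix. This gives the mutual information at every weight and separation, its Painlevé VI equation, and a finite determinant at integer weight. Since these time domains are the partial waves of a causal diamond, worldline entropies do compute entanglement in higher dimensions, as suggested in [4]. They supply the bosonic counterpart of the fermionic solution of [8], which was left open in [10]. In even dimensions no differential equation remains to be solved.

The short-distance formula (23) has been derived only for integer weight, and it is not uniform in $N$. Extracting the area term and the universal terms of the sphere entropy from (25) requires the joint limit $\epsilon\to0$, $\Delta\to\infty$, which we have not analysed. Equations (19) and (21) provide a starting point for it.

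## Appendix A. The Painlevé VI equation

We use the discrete Riemann–Hilbert method of [21]. Let $x_n=n+\Delta$ and $\partial=\eta\,\partial_\eta$. Define a $2\times2$ matrix $Y(x)$ with columns

$$
Y_1(x)=e_1-\sum_n\frac{\bar w_n\,Y_2(-x_n)}{x+x_n},\qquad Y_2(x)=e_2+\sum_n\frac{w_n\,Y_1(x_n)}{x-x_n}.
$$

Evaluated at $x=\pm x_n$, these equations form a linear system with operator $1-\mathcal K$, where $\mathcal K=C\bar wCw$. It has a unique solution because $D_\Delta\ne0$.

Near $x_n$ and $-x_n$ respectively, $Y$ is a regular matrix multiplied on the right by

$$
\begin{pmatrix}1&w_n/(x-x_n)\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\-\bar w_n/(x+x_n)&1\end{pmatrix}.
$$

The $w_n$ decay geometrically, so at a fixed distance from the poles $Y=1+M_1/x+M_2/x^2+\dots$ for large $x$. Thus $\det Y$ is entire and equals one. We may write

$$
M_1=\begin{pmatrix}h&q\\r&-h\end{pmatrix},\qquad h=\mathbf 1^T\bar wCw\,(1-\mathcal K)^{-1}\mathbf 1,
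$$

where $\mathbf 1=(1,1,\dots)^T$. With $\Lambda=\mathrm{diag}(x_n)$ we have $\partial w=\Lambda w$ and $\Lambda C+C\Lambda=\mathbf 1\mathbf 1^T$. Hence $\partial\mathcal K=\mathbf 1\mathbf 1^T\bar wCw+[\mathcal K,\Lambda]$. It follows that $\partial\log D_\Delta=-h$ and $\zeta=(1-\eta)h$.

The residue conditions for $Y\eta^{x\sigma_3/2}$, with $\sigma_3=\mathrm{diag}(1,-1)$, do not depend on $\eta$. By Liouville's theorem,

$$
\partial Y+\tfrac x2\,Y\sigma_3=\big(\tfrac x2\,\sigma_3+\tfrac12[M_1,\sigma_3]\big)Y .
$$

The terms of order $1/x$ give

$$
\partial h=-qr,\qquad\partial q=(M_2)_{12}+hq,\qquad\partial r=-(M_2)_{21}+hr. \tag{A.1}
$$

Now define

$$
A(y)=Y(y+\tfrac12)\,\mathrm{diag}(R_1,R_2)\,Y(y-\tfrac12)^{-1},\qquad R_1=\eta(y+is)^2,\quad R_2=y^2-\mu^2 .
$$

By (11), $R_1/R_2$ equals $w_{n+1}/w_n$ at $y=x_n+\frac12$ and $\bar w_{n+1}/\bar w_n$ at $y=-x_n-\frac12$. The poles at these points therefore cancel. The remaining poles, at $y=\pm\mu$, are cancelled by the zeros of $R_2$, including when $\mu=0$. So $A$ is a quadratic polynomial.

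Expanding at infinity and using (A.1),

$$
\begin{aligned}
A_{11}&=R_1+(\eta-1)qr-\eta h=\eta\big[(y+is)^2+\zeta'\big],\\
A_{22}&=R_2-(\eta-1)qr+h=y^2-\mu^2-\xi,\\
A_{12}&=(1-\eta)(qy+\partial q)-\big(2is\eta+\tfrac{1+\eta}2\big)q,\\
A_{21}&=-(1-\eta)(ry-\partial r)+\big(2is\eta-\tfrac{1+\eta}2\big)r .
\end{aligned}
$$

Since $\det A=R_1R_2$,

$$
A_{12}A_{21}=\eta\big[\zeta'\,(y^2-\mu^2-\xi)-\xi\,(y+is)^2\big].
$$

We compare the discriminants in $y$ of the two sides. That of the right side is $4\eta^2\zeta'[(\zeta'-\xi)(\mu^2+\xi)-s^2\xi]$. That of the left side is the square of

$$
(1-\eta)\big[(1-\eta)\,\partial(qr)-(1+\eta)\,qr\big]=\eta\,\partial\Big[\frac{(1-\eta)^2qr}\eta\Big]=-\eta^2(1-\eta)\zeta'',
$$

where we used $(1-\eta)^2qr=-\eta(\zeta'-\xi)$. Equating them gives (19).

## Appendix B. The Toeplitz determinant at short distance

Let $\delta=(1-\sqrt\eta)/(1+\sqrt\eta)$, so that $1-\eta=4\delta/(1+\delta)^2$. Heine's formula expresses $T_M$ as an $M$-fold integral of $\prod_j\varphi(\theta_j)$ against the squared Vandermonde determinant. Substituting $y=\tan(\theta/2)$ turns it into a Hankel determinant:

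$$
T_M=(1+\delta)^{M^2}\det(\mu_{j+k})_{j,k=0}^{M-1},\qquad
\mu_p=\int_{\mathbb R}\frac{dy}{2\pi}\,\frac{y^p\,e^{2s[\arctan y-\arctan(y/\delta)]}}{(\delta^2+y^2)^{M/2}(1+y^2)^{M/2}} .
$$

Define

$$m_p=\int_{\mathbb R}\frac{dy}{2\pi}\,y^p(1+y^2)^{-M/2}e^{-2s\arctan y}.$$

As $\delta\to0$ there are three cases.

- For $p<M-1$, rescaling $y\to\delta y$ gives $\delta^{M-1-p}\mu_p\to m_p$.
- For $p>M-1$, the substitution $y\to1/y$ gives $\mu_p\to m_{2M-2-p}$.
- For $p=M-1$, the range $\delta<|y|<1$ gives $\mu_p=\pi^{-1}\cosh\pi s\,\log(1/\delta)+O(1)$.

Multiply row $j$ and column $j$ by $\delta^{N-1-j}$ for each $j<N-1$. This multiplies the determinant by $\delta^{N(N-1)}$. All entries are then bounded except the central one, $j=k=N-1$. Those with $j<N-1<k$, and their transposes, tend to zero. The cofactor of the central entry therefore tends to the square of $\det(m_{j+k})_{j,k=0}^{N-2}$.

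The Cauchy form of Selberg's integral [22] states that, for $a+b>2n-1$,

$$
\det\Big(\int\frac{dy}{2\pi}\frac{y^{j+k}}{(1+iy)^a(1-iy)^b}\Big)_{j,k=0}^{n-1}=2^{n(n-a-b)}\prod_{j=0}^{n-1}\frac{j!\,\Gamma(a+b-n-j)}{\Gamma(a-j)\Gamma(b-j)} .
$$

We apply it with $n=N-1$, $a=\bar z$ and $b=z$. The result is

$$
\lim_{\eta\to1}\frac{(1-\eta)^{N(N-1)}\,T_M}{\log\frac1{1-\eta}}=\frac{\cosh\pi s}\pi\prod_{k=1}^{N-1}\left(\frac{k!\,(k-1)!}{|\Gamma(k+\frac12+is)|^2}\right)^2. \tag{B.1}
$$

The exponent in $\mu_p$ is at most $\pi|s|$ in modulus. Heine's formula then gives $|\log T_M(s,\eta)-\log T_M(0,\eta)|\le M\pi|s|$ for all $\eta$. By dominated convergence, the limit may be taken inside the integral (22).

It remains to evaluate

$$
J(k)=\int_0^\infty\frac{\pi\,ds}{2\cosh^2\pi s}\,\log|\Gamma(k+\tfrac12+is)|^2 .
$$

In the variable $u$,

$$J(0)=\int_0^{1/2}\big[\log\pi+\tfrac12\log(1-4u^2)\big]du=\tfrac12(\log2\pi-1).$$

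An integration by parts, together with the standard formula

$$\psi(a+\tfrac12)=\log a+2\int_0^\infty \frac{s\,ds}{(s^2+a^2)(e^{2\pi s}+1)},$$

gives $J(k+1)-J(k)=\psi(k+1)$. Hence $J(k)=J(0)+k[\psi(k+1)-1]$. Inserting (B.1) in (22),

$$
I_N=\frac16\log\frac1{1-\eta}-\frac12\log\log\frac1{1-\eta}+J(0)+\sum_{k=1}^{N-1}\big[2J(k)-\log\big(k!\,(k-1)!\big)\big]+o(1).
$$

Since $1-\eta=\epsilon^2/(2\alpha+\epsilon)^2$, this is (23)–(24).
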